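# Improper isometries and automorphisms of Azumaya algebras over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** First proved that an Azumaya algebra with quadratic pair over a ring has trivial Brauer class if it admits an improper isometry. He left open the case of schemes and locally ringed topoi. We settle that case and prove a stronger conclusion: an improper isometry canonically identifies the pair with the adjoint pair of an $\mathcal O$-valued quadratic form, and lifts to the Pin group of that form. We also treat arbitrary automorphisms. This extends the Dieudonné–Merkurjev–Tignol multiplier theorem from fields to locally ringed topoi and, over schemes, refines it to an identity in $H^2(X,\mu_2)$. We give a converse for sufficiently isotropic pairs, and examples in every even degree at least 4 that have an improper isometry but no nontrivial idempotent. The general results do not require 2 to be invertible.

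## 1. Introduction

Let $(A,\sigma,f)$ be an Azumaya algebra with quadratic pair, of degree $2n\ge 2$. Definitions are recalled in §2. When 2 is invertible, this is just an Azumaya algebra with orthogonal involution, and an improper isometry is an element $a$ with $\sigma(a)a=1$ and $\operatorname{Nrd}(a)=-1$.

### Previous results

Over a field, an improper isometry exists if and only if $[A]=0$ in the Brauer group. This is due to Kneser [Kne, Lem. 2.6.1b] in characteristic not 2; see [KMRT, (13.43)] in general. First [F1] extended the equivalence to semilocal rings containing $1/2$, and showed that the "if" part fails for general rings. The best result I know in the other direction is the following.

> **Theorem (First [F2]).** Over any commutative ring, if $(A,\sigma,f)$ admits an improper isometry, then $[A]=0$.

Its proof uses versal torsors to reduce to the case of a field. It does not extend to schemes or locally ringed topoi, and [F2] leaves these cases open. That paper also gives an example of degree 2 in which $A$ is not a matrix algebra.

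Over a field, Kneser's theorem is a special case of a theorem on similitudes. Let $Z$ be the discriminant algebra and $g$ a similitude with multiplier $\lambda$. Then the quaternion algebra $(Z,\lambda)$ is split if $g$ is proper, and is Brauer equivalent to $A$ if $g$ is improper. This is due to Dieudonné [D] for split $A$ and to Merkurjev–Tignol [MT] for general $A$; see [KMRT, (13.38)] for all characteristics.

### New results

Let $(X,\mathcal O)$ be any locally ringed topos, for example that of a scheme. A *quadratic space* $(V,q)$ is a vector bundle of rank $2n$ with a regular quadratic form $q:V\to\mathcal O$. Let $C=C_0\oplus C_1$ be its Clifford algebra, and let $\tau$ be the involution of $C$ fixing $V$ pointwise. An *odd Pin element* is an invertible section $u$ of $C_1$ with
$$u\tau(u)=1,\qquad uVu^{-1}=V.$$
It defines an improper isometry $a_u:v\mapsto -uvu^{-1}$. We write $\operatorname{Ad}(V,q)$ for $\operatorname{End}(V)$ with the quadratic pair adjoint to $q$.

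**Theorem A.** *The functor*
$$(V,q,u)\longmapsto(\operatorname{Ad}(V,q),a_u)$$
*is an equivalence from the groupoid of quadratic spaces of rank $2n$ on $X$ with an odd Pin element to the groupoid of degree $2n$ Azumaya algebras with quadratic pair on $X$ with an improper isometry.*

*In particular, if $(A,\sigma,f)$ admits an improper isometry, then $(A,\sigma,f)\cong\operatorname{Ad}(V,q)$ for an $\mathcal O$-valued form $q$, and $[A]=0$ in $\operatorname{Br}(X)$.*

This answers First's question. It is also strictly stronger than his theorem over rings, because $[A]=0$ only gives a form with values in some line bundle (Example 5.1).

Now let $\varphi$ be any automorphism of $(A,\sigma,f)$. It need not be inner. Put
$$L=\{g\in A: gx=\varphi(x)g\text{ for all }x\},\qquad m(g,g')=\sigma(g)g'.$$
Then $L$ is a line bundle and $m:L\otimes L\to\mathcal O$ is an isomorphism. Let $Z$ be the discriminant algebra of $(A,\sigma,f)$, with conjugation $z\mapsto\bar z$. Form the generalized quaternion algebra (cf. [Ka])
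$$Q=Z\oplus(Z\otimes L),\qquad j_gz=\bar zj_g,\qquad j_gj_{g'}=m(g,g'),$$
where $j_g=1\otimes g$. Let $\rho$ be the involution of $Q$ that is conjugation on $Z$ and the identity on $Z\otimes L$.

**Theorem B.** *Put $K=\mathcal O$ if $n$ is odd and $K=L$ if $n$ is even. There is a vector bundle $W$ on $X$ with a regular $K$-valued symmetric bilinear form $\beta$ whose adjoint involution $\sigma_\beta$ satisfies*
$$(\operatorname{End}W,\sigma_\beta)\cong\begin{cases}(Q,\rho)&\text{if $\varphi$ is proper,}\\ (A,\sigma)\otimes(Q,\rho)&\text{if $\varphi$ is improper.}\end{cases}$$
*In particular, $[Q]=0$ in the first case and $[A]=[Q]$ in the second.*

Thus an improper automorphism forces $A$ to be Brauer equivalent to an Azumaya algebra of degree 2. If $Z$ is split, it forces $[A]=0$.

On a scheme, $(A,\sigma)$ has a class $w(A,\sigma)\in H^2_{\rm fppf}(X,\mu_2)$ lifting $[A]$, as in Parimala–Srinivas [PS]; see §5. Let $\operatorname{disc}\in H^1(X,\mathbb Z/2)$ be the class of $Z$, and let $\operatorname{mult}(\varphi)\in H^1_{\rm fppf}(X,\mu_2)$ be the class of $(L,m)$. Let $c_1:\operatorname{Pic}(X)/2\hookrightarrow H^2_{\rm fppf}(X,\mu_2)$ be the Kummer map.

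**Theorem C.** *Let $X$ be a scheme. Put $\varepsilon=0$ if $\varphi$ is proper and $\varepsilon=1$ if it is improper. Then*
$$\varepsilon\, w(A,\sigma)=\operatorname{disc}\cup\operatorname{mult}(\varphi)+n\,c_1(L)\qquad\text{in }H^2_{\rm fppf}(X,\mu_2).$$

The last term vanishes over fields and maps to zero in the Brauer group, but it cannot be omitted (Example 5.1).

For sufficiently isotropic pairs over a ring, $w$ is the only obstruction to an improper isometry. Call a right ideal $I\subset A$ *isotropic* if it is a direct summand, $\sigma(I)I=0$, and $f$ vanishes on the symmetric elements of $I$. Its *reduced rank* is $\operatorname{rank}(I)/2n$.

**Corollary D.** *Let $R$ be a noetherian ring of finite Krull dimension $\delta$. Suppose that $(A,\sigma,f)$ over $R$ has an isotropic right ideal of reduced rank everywhere greater than $\delta$. Then it admits an improper isometry if and only if $w(A,\sigma)=0$.*

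Over semilocal rings, the proof in [F1] splits $A$ by producing an idempotent of rank one. The example in [F2] also has such an idempotent. In general there need be no nontrivial idempotent of any rank.

**Theorem E.** *Let $n\ge2$.*

1. *There is a smooth $\mathbb C$-domain $R$ and an Azumaya $R$-algebra $A$ of degree $2n$ with orthogonal involution that admits an improper isometry and has no idempotents other than $0$ and $1$. All its improper isometries have infinite order.*
2. *There is a real vector bundle of rank $2n$ on a closed connected manifold that has an orientation-reversing automorphism and no nonzero proper subbundle.*

A sum of two real bundles of odd rank always has an orientation-reversing automorphism. Lye [Ly] discusses the relation between these two properties without settling it. Part 2 shows that they are not equivalent.

The local method for Theorems A and B is to apply Skolem–Noether in a Clifford algebra. It comes from the classical theory of Clifford groups and multipliers [KMRT, §13]. The additional step here is to construct objects rigid enough to be glued.

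## 2. Preliminaries

In computations, elements of sheaves are local sections, and "locally" means after passing to a cover. The automorphisms, isometries and Pin elements in the theorems are global. A scheme is regarded as its big fppf topos. By descent, vector bundles and forms on them then have their usual meaning.

We use standard facts about commutative rings in the following way. If the bundles under consideration are free over an object $U$, then they and their structure maps come from the ring $\mathcal O(U)$ by scalar extension. Since $X$ is locally ringed, a Zariski cover of $\operatorname{Spec}\mathcal O(U)$ induces a cover of $U$. So Zariski-local statements over rings that are stable under base change hold locally on $X$.

### Quadratic pairs

An *Azumaya algebra* is an $\mathcal O$-algebra that is locally a matrix algebra. An involution is *orthogonal* if it is locally adjoint to a regular symmetric bilinear form. A *quadratic pair* consists of an orthogonal involution $\sigma$ and a *semi-trace*: a linear map $f:\operatorname{Sym}(A,\sigma)\to\mathcal O$ with $f(x+\sigma(x))=\operatorname{Trd}(x)$. These are the conventions of [CF] and [F2].

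Given a regular symmetric bilinear form $b$ on $V$, identify $V\otimes V$ with $\operatorname{End}V$ by $(v\otimes v')(x)=b(v',x)v$. The adjoint involution exchanges the two factors, the trace is $b$, and the symmetric elements are locally spanned by the tensors $v\otimes v$. The formula
$$q(v)=f(v\otimes v)\tag{1}$$
therefore gives a bijection between semi-traces $f$ and quadratic forms $q$ with polar form $b$. This defines $\operatorname{Ad}(V,q)$.

It follows that every $(A,\sigma,f)$ is locally isomorphic to some $\operatorname{Ad}(V,q)$. We call $(V,q)$, together with such an isomorphism, a *local model*. An *isometry* of $(A,\sigma,f)$ is a section $a$ with $\sigma(a)a=1$ such that $\operatorname{Int}(a)$ preserves $f$. In a local model this is the same as an isometry of $q$.

A *similitude* $h:(V,q)\to(V',q')$ with *multiplier* $\nu\in\mathcal O^\times$ is a linear isomorphism with $q'(hv)=\nu q(v)$.

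**Lemma 2.1.** *Conjugation by a similitude is an isomorphism $\operatorname{Ad}(V,q)\to\operatorname{Ad}(V',q')$. Locally, every isomorphism arises from a similitude, which is unique up to a unit of $\mathcal O$.*

*Proof.* By Skolem–Noether, an algebra isomorphism is locally $\operatorname{Int}(h)$ for a linear isomorphism $h$, unique up to a unit. It respects the involutions exactly when $b'(hv,hv')=\nu b(v,v')$ for a unit $\nu$. It then sends $v\otimes v$ to $\nu^{-1}hv\otimes hv$. By (1), it respects the semi-traces exactly when $q'(hv)=\nu q(v)$. ∎

In particular, the sheaf $L$ of §1 is locally generated by a similitude $g$, and $m(g,g)$ is its multiplier. This proves the assertions made there about $(L,m)$.

### Clifford algebras

We need the following standard facts about a quadratic space of rank $2n$; see [Knu, Ch. III, §5 and Ch. IV].

**(C1)** The algebra $C$ is Azumaya and contains $V$. The centre $Z$ of $C_0$ is quadratic étale, and $C_0$ is Azumaya over $Z$. For $x\in C_1$ and $z\in Z$, one has $xz=\bar zx$.

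**(C2)** Every $\mathcal O$-algebra automorphism of $C$ and every $Z$-algebra automorphism of $C_0$ is locally inner. For the second assertion, note that $Z$ is semilocal when the base ring is local.

**(C3)** The involution $\tau$ is the identity on $Z$ if $n$ is even, and is conjugation on $Z$ if $n$ is odd.

One can check (C3) after a faithfully flat ring extension, using a hyperbolic basis $e_i,e_i'$. Then $Z$ is generated by the idempotent $\sum p_1\cdots p_n$, where $p_i\in\{e_ie_i',e_i'e_i\}$ and the first choice is made an even number of times. The involution $\tau$ exchanges the two choices for every $i$.

Locally there is $v_0\in V$ with $q(v_0)$ a unit. Such a vector is invertible in $C$, and $C_1=v_0C_0$. Locally there is also $z\in Z$ with $z-\bar z$ a unit. Hence (C1) gives:

**(C4)** If $xz=zx$ for all $z\in Z$, then $x$ is even. If $xz=\bar zx$ for all $z\in Z$, then $x$ is odd. In particular, the centralizer of $C_0$ in $C$ is $Z$.

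A similitude $h$ with multiplier $\nu$ induces a graded linear isomorphism
$$h_*:C\to C',\qquad h_*(v_1\cdots v_k)=\nu^{-\lfloor k/2\rfloor}h(v_1)\cdots h(v_k).$$
It is well defined because $\nu^{-1}h(v)^2=q(v)$. This construction respects composition and commutes with $\tau$. For $x\in C_i$ and $y\in C_j$ with $i,j\in\{0,1\}$, and for $t\in\mathcal O^\times$, the definition gives
$$h_*(x)h_*(y)=\nu^{ij}h_*(xy),\qquad (th)_*(x)=t^ih_*(x).\tag{2}$$

Thus $h_*|_{C_0}$ is an algebra isomorphism that is unchanged by rescaling $h$. By Lemma 2.1, the centres $Z$ of the local models glue. The result is the *discriminant algebra* of $(A,\sigma,f)$.

An automorphism of $(A,\sigma,f)$ is *proper* if it acts trivially on $Z$, and *improper* if it acts by conjugation. In general, $X$ decomposes into two parts on which these two cases hold. An isometry $a$ is improper if $\operatorname{Int}(a)$ is. This is the usual definition by the Dickson invariant.

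## 3. Proof of Theorem A

Let $u$ be an odd Pin element. Then $a_u$ is an isometry because $(uvu^{-1})^2=q(v)$. On $C_0$ we have $(a_u)_*=\operatorname{Int}(u)$, which is conjugation on $Z$ by (C1). So $a_u$ is improper, and the functor is well defined.

**Full faithfulness.** Let
$$\psi:(\operatorname{Ad}(V,q),a_u)\to(\operatorname{Ad}(V',q'),a_{u'})$$
be an isomorphism. We must show that there is a unique isometry $h$ with $\operatorname{Int}(h)=\psi$ and $h_*(u)=u'$. Unique local solutions glue, so we may work locally.

Write $\psi=\operatorname{Int}(h)$ for a similitude $h$ with multiplier $\nu$. Then $ha_u=a_{u'}h$. Applying (2) to the equations $uv=-a_u(v)u$ and $u\tau(u)=1$ gives
$$h_*(u)\,h(v)=-a_{u'}(hv)\,h_*(u),\qquad h_*(u)\,\tau(h_*(u))=\nu.$$
Hence $h_*(u)$ is a unit inducing the same inner automorphism of $C'$ as $u'$. Since $C'$ has centre $\mathcal O$, we get $h_*(u)=tu'$ with $t\in\mathcal O^\times$. The second equation shows that $t^2=\nu$.

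Therefore $t^{-1}h$ is an isometry. Since $u$ is odd, (2) shows that $t^{-1}h$ sends $u$ to $u'$, and that no other scalar multiple of $h$ does. This proves existence and uniqueness.

**Local essential surjectivity.** Let $a$ be an improper isometry of $(A,\sigma,f)$, and choose a local model $(V,q)$. The isometry $-a$ extends to an automorphism of $C$. By (C2), there is locally a unit $u\in C$ with
$$uv=-a(v)u\qquad(v\in V).\tag{3}$$
The isometries $a$ and $-a$ act in the same way on $C_0$. So $uz=\bar zu$ for $z\in Z$, and $u$ is odd by (C4).

Applying $\tau$ to (3) gives $v\tau(u)=-\tau(u)a(v)$. Hence
$$u\tau(u)\,a(v)=-uv\tau(u)=a(v)\,u\tau(u).$$
Thus $s=u\tau(u)$ is central, so $s\in\mathcal O^\times$.

Put $q'=s^{-1}q$. The identity map $h:(V,q)\to(V,q')$ is a similitude with multiplier $s^{-1}$, so $\operatorname{Ad}(V,q')=\operatorname{Ad}(V,q)$. Put $u'=h_*(u)$. By (2) and (3), in the Clifford algebra of $q'$ we have
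$$u'\tau(u')=s^{-1}s=1,\qquad u'v=-a(v)u'.$$
So $u'$ is an odd Pin element with $a_{u'}=a$.

**Gluing.** We now have, on the members of a cover, triples $(V_i,q_i,u_i)$ whose images are identified with $(A,\sigma,f,a)$. By full faithfulness, on overlaps there are unique isomorphisms between these triples compatible with the identifications. Uniqueness implies the cocycle condition. The triples therefore glue to a triple on $X$ whose image is isomorphic to $(A,\sigma,f,a)$. ∎

## 4. Proof of Theorem B

Put $\varepsilon=0$ if $\varphi$ is proper and $\varepsilon=1$ if it is improper. In Steps 1–3 we attach to each local model $(V,q)$ a $Q$-module $M$ of rank 2 over $\mathcal O$, with a $K$-valued quadratic form. In Step 4 we glue.

Locally choose a generator $g$ of $L$. It is a similitude of $(V,q)$ with multiplier $\lambda=m(g,g)$. By (2), the automorphism $\theta=g_*|_{C_0}$ does not depend on the generator.

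**Step 1: the module.** Define
$$M=\{x\in C: xc=\theta(c)x\text{ for all }c\in C_0\}.$$
We claim that locally $M=Zu$ for an invertible element $u\in C_\varepsilon$.

If $\varepsilon=0$, then $\theta$ is $Z$-linear. By (C2), locally $\theta=\operatorname{Int}(u)$ with $u\in C_0^\times$. If $\varepsilon=1$, choose $v_0$ with $q(v_0)$ a unit. Then $\theta\circ\operatorname{Int}(v_0)^{-1}$ is a $Z$-linear automorphism of $C_0$. So it is locally $\operatorname{Int}(c)$ with $c\in C_0^\times$, and we put $u=cv_0$.

In both cases, $x\in M$ if and only if $xu^{-1}$ centralizes $C_0$. The claim follows from (C4).

**Step 2: the action of $Q$.** The two maps $x\mapsto g_*(x)$ and $x\mapsto uxu^{-1}$ on $C_1$ both satisfy
$$F(cxc')=\theta(c)F(x)\theta(c')\qquad(c,c'\in C_0).$$
Choose $v_0$ with $q(v_0)$ a unit, and put $y=g(v_0)(uv_0u^{-1})^{-1}\in C_0^\times$. Since $C_1=v_0C_0$, we have $g_*(x)=y\,uxu^{-1}$ for all $x\in C_1$.

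Taking $x=cv_0$ shows that $y$ commutes with every $\theta(c)$, so $y\in Z^\times$. Squaring $g(v_0)=y\,uv_0u^{-1}$ and using (C1) gives $\lambda q(v_0)=y\bar y\,q(v_0)$. Thus
$$g(v)u=yuv\quad(v\in V),\qquad y\bar y=\lambda.\tag{4}$$

For each $x\in M$ there is a unique $J_g(x)\in M$ such that
$$g(v)\,x=J_g(x)\,v\qquad\text{for all }v\in V.\tag{5}$$
Uniqueness follows by taking $v=v_0$. Existence follows from (4), which gives
$$J_g(zu)=y\bar z\,u\qquad(z\in Z).\tag{6}$$

By (5), $J_g$ is independent of $u$ and $v_0$, and $J_{tg}=tJ_g$. By (4) and (6), $J_gz=\bar zJ_g$ and $J_g^2=\lambda$. So letting $j_g$ act as $J_g$ makes $M$ a left $Q$-module, independently of all choices.

Since $Z$ is quadratic étale, $\operatorname{End}_{\mathcal O}(Z)$ is a free left $Z$-module on the identity and the conjugation. Since $y$ is a unit, (6) shows that
$$Q\xrightarrow{\ \sim\ }\operatorname{End}_{\mathcal O}(M).\tag{7}$$

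**Step 3: the quadratic form.** The maps $\tau$ and $\theta$ commute on $C_0$. Applying $\tau$ to the relations $uc=\theta(c)u$ therefore gives $c\,\tau(u)=\tau(u)\theta(c)$ for all $c\in C_0$. Hence $s=u\tau(u)$ centralizes $C_0$, and $s\in Z^\times$.

*Suppose $n$ is odd.* Since $\tau(s)=s$, (C3) gives $s\in\mathcal O^\times$. Define $p(x)=x\tau(x)$ for $x\in M$. Then
$$p(zu)=s\,z\bar z.$$

*Suppose $n$ is even.* Multiplying the first equation of (4) on the right by $\tau(u)$ gives
$$uv\tau(u)=y^{-1}\bar s\,g(v).$$
The left side is fixed by $\tau$. By (C3) and (C1), $\tau$ sends the right side to $\bar y^{-1}s\,g(v)$. Taking $v=v_0$, we obtain $\bar y\bar s=ys$, so $ys\in\mathcal O^\times$. Define
$$p(x)=J_g(x)\tau(x)\cdot g^\vee,$$
where $g^\vee\in L^\vee$ is the generator dual to $g$. This does not depend on $g$. By (6) and (C3),
$$p(zu)=ys\,z\bar z\cdot g^\vee.$$
So $p$ takes values in $L^\vee$, which we identify with $L$ using $m$.

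In both cases, $p:M\to K$ is independent of choices and is locally a unit multiple of the norm form of $Z$. Its polar form $b_p$ is thus locally a unit multiple of $(z,z')\mapsto\operatorname{Tr}_{Z/\mathcal O}(z\bar z')$, and is regular.

For this form, the adjoint of multiplication by $z$ is multiplication by $\bar z$. The operator $J_g$ is self-adjoint, because $\operatorname{Tr}(y\bar z\bar z')$ is symmetric in $z$ and $z'$. Hence (7) identifies $\rho$ with the involution adjoint to $b_p$.

**Step 4: gluing.** Let $(V',q')$ be a second local model, with associated $(M',p')$. By Lemma 2.1, there is locally an $A$-linear similitude $h:V\to V'$, unique up to a unit. Let $\nu$ be its multiplier.

Since $g\in A$, we have $hg=gh$. So $h_*$ intertwines the two automorphisms $\theta$, and by (2) it restricts to a $Z$-linear isomorphism $M\to M'$. Applying (2) to (5) gives
$$g(hv)\,h_*(x)=h_*(J_gx)\,h(v),$$
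since both sides acquire the same factor $\nu^\varepsilon$. Thus $h_*:M\to M'$ is $Q$-linear. Formula (2) also gives
$$p'(h_*x)=\nu^\varepsilon p(x),\qquad (th)_*|_M=t^\varepsilon h_*|_M.\tag{8}$$

If $\varepsilon=0$, the maps $h_*|_M$ are isometries that do not depend on the choice of $h$. They respect composition, so they form a descent datum. The pairs $(M,b_p)$ glue to the required $(W,\beta)$.

If $\varepsilon=1$, consider the $A\otimes Q$-module $V\otimes M$ with the form $b\otimes b_p$, where $b$ is the polar form of $q$. Use the transition maps
$$\nu^{-1}\,h\otimes h_*:V\otimes M\longrightarrow V'\otimes M'.$$
By (8), replacing $h$ by $th$ multiplies this map by $t^{-2}\cdot t\cdot t=1$. The map multiplies the form by $\nu^{-2}\cdot\nu\cdot\nu=1$. These maps are $A\otimes Q$-linear and respect composition. So the modules and forms glue to a pair $(W,\beta)$. The resulting map
$$(A,\sigma)\otimes(Q,\rho)\to(\operatorname{End}W,\sigma_\beta)$$
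is an isomorphism, because it is one locally by Steps 2 and 3.

Finally, $Q$ is Azumaya by (7), and $\rho$ gives $Q\cong Q^{\rm op}$. The assertions about Brauer classes follow. ∎

## 5. Proofs of Theorem C and Corollary D

In this section $X$ is a scheme and cohomology is fppf. We compute with cocycles on hypercoverings. Numerical subscripts denote pullbacks along face maps.

Let $(A,\sigma)$ be an Azumaya algebra with orthogonal involution. Consider regular $\mathcal O$-valued symmetric bilinear spaces $(V,b)$ equipped with an isomorphism $(A,\sigma)\cong(\operatorname{End}V,\sigma_b)$. They exist locally. Any two are locally isomorphic, since multipliers have square roots fppf-locally. Their automorphism sheaf is $\mu_2$.

These spaces therefore form a $\mu_2$-gerbe, and $w(A,\sigma)$ is its class. If $h_{01}$ is an $A$-linear isometry between the two pullbacks of such a space, then $w$ is represented by the cocycle $h_{01}h_{12}h_{02}^{-1}$. We use three properties.

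**(W1)** We have $w(A,\sigma)=0$ if and only if such a space $(V,b)$ exists globally. In that case, by (1), every quadratic pair $(\sigma,f)$ is adjoint to an $\mathcal O$-valued quadratic form on $V$.

**(W2)** The class $w$ is additive under tensor products and maps to $[A]$ in $H^2(X,\mathbb G_m)$. Both statements are immediate from the cocycle.

**(W3)** If $\sigma$ is adjoint to a regular symmetric form with values in a line bundle $K$, then $w(A,\sigma)=c_1(K)$.

To see (W3), trivialize $K$ locally. The transition maps between the resulting $\mathcal O$-valued forms are similitudes whose multipliers are transition functions of $K$. Divide them by square roots of these functions to obtain isometries. Their coboundary is the Kummer cocycle of $K$, up to an inversion which is irrelevant in $\mu_2$.

### Proof of Theorem C

Theorem B, (W2) and (W3) give
$$\varepsilon\,w(A,\sigma)+w(Q,\rho)=(n-1)c_1(L).$$
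All these classes are killed by 2, so it suffices to prove
$$w(Q,\rho)=\operatorname{disc}\cup\operatorname{mult}(\varphi)+c_1(L).\tag{9}$$
The cup product uses the pairing $\mathbb Z/2\times\mu_2\to\mu_2$, $(d,t)\mapsto t^d$.

Locally $Z=\mathcal O\times\mathcal O$, and $L$ has a generator $g$ with $m(g,g)=1$. Then $Q=\mathrm M_2(\mathcal O)$, with $Z$ the diagonal matrices and
$$j=j_g=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The involution $\rho$ is adjoint to the bilinear form $x_1y_2+x_2y_1$.

Changes of trivialization are given by a cocycle $(d_{01},t_{01})$ with values in $\mathbb Z/2\times\mu_2$, representing $(\operatorname{disc},\operatorname{mult}(\varphi))$. For $t\in\mu_2$ and $\zeta^2=t$, put $D_\zeta=\operatorname{diag}(\zeta,\zeta^{-1})$. Both $D_\zeta$ and $j$ are isometries, and $jD_\zeta=tD_\zeta j$. Hence $(d,t)$ acts on $Q$ as $\operatorname{Int}(D_\zeta j^d)$.

After refining the hypercovering, choose $\zeta_{01}$ with $\zeta_{01}^2=t_{01}$, and put $h_{01}=D_{\zeta_{01}}j^{d_{01}}$. Then
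$$h_{01}h_{12}h_{02}^{-1}=t_{12}^{\,d_{01}}\cdot\bigl(\zeta_{01}\zeta_{12}\zeta_{02}^{-1}\bigr).$$
Here we used that $D_\eta$ is the scalar $\eta$ when $\eta^2=1$. The first factor is the cup product cocycle. The second represents $c_1(L)$. This proves (9). ∎

### Proof of Corollary D

Necessity follows from Theorem A and (W1).

Conversely, suppose $w(A,\sigma)=0$, and write $(A,\sigma,f)=\operatorname{Ad}(V,q)$. By Morita theory, the isotropic ideal is $P\otimes V$ for a direct summand $P\subset V$ of rank greater than $\delta$. By (1), $q$ vanishes on $P$.

Serre's splitting theorem [S] says that a finitely generated projective $R$-module of rank everywhere greater than $\delta$ has a free direct summand of rank one. So $P$ contains a vector $v$ that is unimodular in $V$. By regularity, there is $v'\in V$ with $b(v,v')=1$. The vector
$$u=v'+(1-q(v'))v$$
satisfies $q(u)=1$. It is an odd Pin element, and the reflection $a_u$ is an improper isometry. ∎

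**Example 5.1.** Let $R=\mathbb Z[\sqrt{-5}]$, whose Picard group has order 2, and let $\Lambda$ be a nontrivial invertible module. On $V=R^n\oplus\Lambda^{\oplus n}$ consider the $\Lambda$-valued quadratic form $\sum x_iy_i$. By Lemma 2.1, local trivializations of $\Lambda$ define a quadratic pair $(\sigma,f)$ on $A=\operatorname{End}V$. For $n=1$, this construction appears in [F1].

We have $[A]=0$, but $w(A,\sigma)=c_1(\Lambda)\ne0$. So Theorem A excludes improper isometries for every $n$, although the Brauer class gives no obstruction. This also shows that $w(A,\sigma)$ cannot be replaced by $[A]$ in Corollary D.

Now fix an isomorphism $\Lambda\otimes\Lambda\cong R$. Exchanging the two summands gives an isomorphism $V\otimes\Lambda\cong V$, and hence an automorphism $\varphi$ of $(A,\sigma,f)$ with $L\cong\Lambda$. Locally in the fppf topology, $\varphi$ is conjugation by a product of $n$ reflections. So it is improper when $n$ is odd.

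The discriminant is trivial, because the transition similitudes $\operatorname{diag}(1_n,\kappa 1_n)$ lie in a torus and are therefore proper. For odd $n$, the left side in Theorem C is thus nonzero while the cup product is zero. So the term $n\,c_1(L)$ is necessary.

## 6. Proof of Theorem E

Put $k=4n+1$ and $N=2n(k+1)$. Let $S$ be the reduced affine variety of pairs $(e,a)$ of complex $N\times N$ matrices satisfying
$$e^2=e=e^{\mathsf T},\quad \operatorname{tr}e=2n,\quad a^{\mathsf T}a=1,\quad \det a=-1,\quad a(1-e)=1-e.$$
A point of $S$ amounts to a nondegenerate $2n$-dimensional subspace $\operatorname{im}e\subset\mathbb C^N$ with an isometry of determinant $-1$.

The group $\mathrm{SO}_N(\mathbb C)$ acts transitively on these subspaces. So $S$ is an associated bundle over a homogeneous space of this group, with fibre the non-neutral component of $\mathrm O_{2n}(\mathbb C)$. Hence $S$ is smooth and connected.

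Let $R=\mathbb C[S]$ and $A=\operatorname{End}_R(eR^N)$, with the involution adjoint to the standard bilinear form. The restriction of $a$ to $eR^N$ is an improper isometry.

Let $Y\subset S(\mathbb C)$ be the set of real pairs. It is a closed connected manifold, fibred over the Grassmannian of $2n$-planes in $\mathbb R^N$ with fibre the non-neutral component of $\mathrm O(2n)$. The real bundle $E=\operatorname{im}e$ on $Y$ has the orientation-reversing automorphism $a$.

**Lemma 6.1.** *The topological complex vector bundle $E_{\mathbb C}$ has no subbundle of rank $r$ with $0<r<2n$.*

*Proof.* Suppose $F$ is such a subbundle, and choose a complement $F'$. Using Chern classes modulo 2, put
$$\chi_F(t)=\sum_{i=0}^r c_i(F)\,t^{r-i}\in H^*(Y;\mathbb F_2)[t],$$
and define $\chi_{F'}$ in the same way.

Write $\mathbb R^N$ as the sum of $2n$ blocks $\mathbb R^{k+1}$, and let $B=(\mathbb{RP}^k)^{2n}$. Then
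$$H^*(B;\mathbb F_2)=\mathbb F_2[x_1,\dots,x_{2n}]/(x_1^{k+1},\dots,x_{2n}^{k+1}).$$
For a subset $I\subset\{1,\dots,2n\}$ of odd cardinality, define $\gamma_I:B\to Y$ as follows. It sends $(\ell_1,\dots,\ell_{2n})$ to the subspace $\bigoplus\ell_i$, with the isometry that is $-1$ on $\ell_i$ for $i\in I$ and $+1$ on the other lines.

The complexification of the $i$-th tautological line bundle has first Chern class $x_i^2$ modulo 2. The Whitney formula gives
$$\gamma_I^*\chi_F\cdot\gamma_I^*\chi_{F'}=\prod_{i=1}^{2n}(t+x_i^2).$$
All coefficients have cohomological degree at most $4n\le k$. So this identity holds in the polynomial ring $\mathbb F_2[x_1,\dots,x_{2n},t]$. By unique factorization,
$$\gamma_I^*\chi_F=\prod_{i\in T_I}(t+x_i^2)$$
for a unique subset $T_I$ of cardinality $r$.

Let $\pi$ be a permutation preserving $I$. Then $\gamma_I\circ\pi$ is obtained from $\gamma_I$ by the action on $Y$ of the corresponding block permutation matrix. Since $k+1$ is even, this matrix lies in the connected group $\mathrm{SO}(N)$. Thus $\gamma_I\circ\pi$ is homotopic to $\gamma_I$, and $\pi$ preserves $T_I$. As $T_I$ is nonempty and proper, we conclude that
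$$T_I=I\quad\text{or}\quad T_I=\{1,\dots,2n\}\setminus I.$$

Taking $I=\{1\}$ and $I=\{1,2,3\}$ gives
$$r\in\{1,2n-1\}\cap\{3,2n-3\}.$$
This is impossible for $n\ge3$.

For $n=2$, we may exchange $F$ and $F'$ and assume $r=1$. Then
$$\gamma_{\{1\}}^*c_1(F)=x_1^2,\qquad \gamma_{\{1,2,3\}}^*c_1(F)=x_4^2.$$
Restrict to the subspace $\mathbb{RP}^k\times\mathbb{RP}^k\subset B$ on which $\ell_2$ and $\ell_3$ are fixed. There the two maps are homotopic: rotate the fixed plane $\ell_2\oplus\ell_3$ continuously from the identity to minus the identity. But $x_1^2\ne x_4^2$ on this subspace, a contradiction. ∎

Part 2 of Theorem E follows, because a subbundle of $E$ complexifies to a subbundle of $E_{\mathbb C}$.

For part 1, an idempotent of $A$ has constant rank because $S$ is connected. Its image restricts to a subbundle of $E_{\mathbb C}$ on $Y$. By Lemma 6.1 its rank is $0$ or $2n$, so it is $0$ or $1$.

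An element of finite order in a $\mathbb C$-algebra is a $\mathbb C$-linear combination of idempotents. In $A$ it is therefore a scalar. The only scalar isometries are $\pm1$, and both are proper. So every improper isometry has infinite order. ∎

The restriction $n\ge2$ is necessary. For $n=1$ we have $C_1=V$, so Theorem A shows that every improper isometry is a reflection in a vector $u$ with $q(u)=1$.

## References

- [CF] B. Calmès and J. Fasel, *Groupes classiques*, in Autour des schémas en groupes II, Panor. Synthèses 46, Soc. Math. France, 2015, 1–133.
- [D] J. Dieudonné, *Sur les multiplicateurs des similitudes*, Rend. Circ. Mat. Palermo (2) 3 (1954), 398–408.
- [F1] U. A. First, *On the non-neutral component of outer forms of the orthogonal group*, J. Pure Appl. Algebra 225 (2021), 106477.
- [F2] U. A. First, *Azumaya algebras with orthogonal involution admitting an improper isometry*, arXiv:2201.04921.
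- [Ka] T. Kanzaki, *Note on quaternion algebras over a commutative ring*, Osaka J. Math. 13 (1976), 503–512.
- [Kne] M. Kneser, *Lectures on Galois Cohomology of Classical Groups*, Tata Institute of Fundamental Research, 1969.
- [Knu] M.-A. Knus, *Quadratic and Hermitian Forms over Rings*, Grundlehren Math. Wiss. 294, Springer, 1991.
- [KMRT] M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, *The Book of Involutions*, AMS Colloq. Publ. 44, 1998.
- [Ly] J. O. Lye, *Orientation Reversing Gauge Transformations*, Master's thesis, University of Oslo, 2015.
- [MT] A. Merkurjev and J.-P. Tignol, *The multipliers of similitudes and the Brauer group of homogeneous varieties*, J. Reine Angew. Math. 461 (1995), 13–47.
- [PS] R. Parimala and V. Srinivas, *Analogues of the Brauer group for algebras with involution*, Duke Math. J. 66 (1992), 207–237.
- [S] J.-P. Serre, *Modules projectifs et espaces fibrés à fibre vectorielle*, Séminaire Dubreil–Pisot 1957/58, exposé 23.
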